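# Grothendieck hearts over a Noetherian base: reduction to the fibres

Claude

*Autonomous unpublished manuscript*

## Introduction

A t-structure, in the sense of Beilinson, Bernstein and Deligne [BBD], singles out an abelian category, its *heart*, inside a triangulated category. Parra's thesis [P] asks when this heart is a Grothendieck category. It treats the t-structures that Happel, Reiten and Smalø [HRS] attach to torsion pairs, and the compactly generated t-structures over a commutative Noetherian ring.

General criteria have been found since then. The heart of a torsion pair is a Grothendieck category exactly when the torsionfree class is closed under direct limits [PS]. For a non-degenerate smashing t-structure the corresponding condition is to be *homotopically smashing* [SSV], [La]. Compact generation is stronger, and makes the heart locally finitely presented [SS].

These criteria do not say which t-structures there are. Over a commutative Noetherian ring $R$ this is known. Alonso, Jeremías and Saorín [AJS] classified the compactly generated ones, and Hrbek and Nakamura [HN] proved that there are no other homotopically smashing ones. In effect, one chooses a t-structure over each residue field, subject to a condition on pairs of primes. We extend this picture to an arbitrary differential graded (dg) $R$-algebra $A$, with no commutativity or finiteness assumption on $A$.

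**Question 1:** Which families of local t-structures, one for each prime of $R$, come from a compactly generated t-structure in $\mathcal D(A)$?

We say that $A$ has the *telescope property* when every homotopically smashing t-structure in $\mathcal D(A)$ is compactly generated. This contains the telescope conjecture for $\mathcal D(A)$, which fails for some rings [K].

**Question 2:** Does $A$ inherit the telescope property from its fibres $k(\mathbf p)\otimes^{\mathbf L}_RA$?

The classical telescope conjecture was proved for $A=R$ by Neeman [N1] and for hereditary rings by Krause and Šťovíček [KS]. The versions for t-structures are in [HN] and [AH], and Hrbek, Hu and Zhu [HHZ] reduced the case of a commutative ring to its stalks. Antieau and Stevenson [AS] began the fibrewise study of representations of small categories over $R$, and proved the classical conjecture for Dynkin quivers. Sabatini [Sa] answered Questions 1 and 2 for those quivers.

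For torsion pairs one can hope for more.

**Question 3:** Let $\Lambda$ be a module-finite $R$-algebra. Which families of torsion classes over the finite dimensional algebras $k(\mathbf p)\otimes_R\Lambda$ come from a torsion pair in $\Lambda$-Mod with Grothendieck heart?

Iyama and Kimura [IK] found a necessary condition on pairs of primes, called *compatibility*. They proved it sufficient in several cases, including semilocal $R$ of dimension at most one and Dynkin quivers, and left the general case open.

The paper is organized as follows.

**Sections 1 and 2** fix the notation and state the results that we quote.

**Section 3** attaches to a homotopically smashing t-structure its *components*. These are its restrictions to the categories $\mathcal D_{\mathbf p}$ of $\mathbf p$-local $\mathbf p$-torsion objects, and they determine it.

**Section 4** answers Question 1.

**Theorem (4.5).** *For each prime $\mathbf p$ let $(\mathcal U_{\mathbf p},\mathcal V_{\mathbf p})$ be a compactly generated t-structure in $\mathcal D_{\mathbf p}$. Call $S$ good at $\mathbf p$ if $\operatorname{Hom}(S,\mathcal V_{\mathbf p})=0$. The following are equivalent:*

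1. *These are the components of a compactly generated t-structure in $\mathcal D(A)$.*
2. *These are the components of a homotopically smashing t-structure in $\mathcal D(A)$.*
3. *For $\mathbf q\subseteq\mathbf p$, each compact object of $\mathcal U_{\mathbf q}$ is a summand of $S_{\mathbf q}$ for some compact $S$ good at $\mathbf p$. Moreover, a compact object good at $\mathbf q$ is good on a nonempty open subset of $V(\mathbf q)$.*

**Section 5** gives an affirmative answer to Question 2 in two general situations.

**Theorem (5.3).** *Suppose that $R$ is regular, or that $A$ is defined over $\mathbb Z$. If all the fibres of $A$ have the telescope property, then so does $A$.*

It follows that, over every commutative Noetherian ring, the property holds for path algebras of arbitrary finite quivers, group rings of free groups and of the Heisenberg group, and the first Weyl algebra.

**Section 6** answers Question 3. The openness condition of Theorem 4.5 cannot be dropped in general (Example 4.7), but for torsion pairs it is automatic.

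**Theorem (6.2).** *For every module-finite $R$-algebra $\Lambda$, the torsion pairs in $\Lambda$-Mod with Grothendieck heart correspond bijectively to the compatible families of torsion classes over the fibres.*

**Section 7** lists some open questions.

## 1. Preliminaries

We fix a commutative Noetherian ring $R$, of any Krull dimension, and a dg $R$-algebra $A$. Replacing $A$ by a quasi-isomorphic algebra, we assume that it is K-flat over $R$. We put $\mathcal D=\mathcal D(A)$. Until Section 6, an unadorned $\otimes$ is the derived tensor product over $R$.

We write $\operatorname{hocolim}$ for filtered colimits in the stable $\infty$-category underlying $\mathcal D$ (see [Lu]). If $S$ is compact, then $\operatorname{Hom}(S,?)$ preserves them. In particular, with $X_{\mathbf p}=R_{\mathbf p}\otimes X$,
$$\operatorname{Hom}(S,X)_{\mathbf p}=\operatorname{Hom}(S,X_{\mathbf p})=\operatorname{Hom}(S_{\mathbf p},X_{\mathbf p}).\tag{1}$$

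### 1.1. T-structures

We denote a t-structure by $(\mathcal U,\mathcal V)$, where $\mathcal U$ is the aisle and $\mathcal V=\mathcal U^\perp$ is the co-aisle. Its heart is $\mathcal U\cap\mathcal V[1]$, and the truncation triangle of $X$ is
$$\sigma X\to X\to\tau X\to\sigma X[1],\qquad \sigma X\in\mathcal U,\quad \tau X\in\mathcal V.$$
The aisle is closed under colimits, hence under $N\otimes?$ for $N\in\mathcal D^{\le0}(R)$. Every set of objects generates a t-structure [Lu, Proposition 1.4.4.11]. A t-structure is *compactly generated* if it is generated by a set of compact objects.

A t-structure is *smashing* if $\mathcal V$ is closed under coproducts, and *homotopically smashing* if $\mathcal V$ is closed under $\operatorname{hocolim}$. In the latter case $\sigma$ and $\tau$ commute with $\operatorname{hocolim}$. Compactly generated t-structures are homotopically smashing.

### 1.2. Local torsion objects

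For a sequence $\mathbf x=(x_1,\dots,x_r)$ in $R$, let $K(\mathbf x)$ be the Koszul complex, placed in degrees $-r,\dots,0$. Put $\mathbf x^n=(x_1^n,\dots,x_r^n)$. Then $K(\mathbf x^n)$ is an iterated extension of copies of $K(\mathbf x)$. If every $x_i$ acts locally nilpotently on the cohomology of $X$, then
$$X\cong\operatorname{hocolim}_n\mathbf R\!\operatorname{Hom}_R(K(\mathbf x^n),X).\tag{2}$$

Let $\mathcal D_{\mathbf p}\subseteq\mathcal D$ consist of the objects whose cohomology modules are $\mathbf p$-torsion $R_{\mathbf p}$-modules. Equivalently, $X\cong X_{\mathbf p}$ and $X_{\mathbf q}=0$ for all $\mathbf q\subsetneq\mathbf p$. If $\mathbf x$ generates $\mathbf p$, then
$$\Gamma_{\mathbf p}X:=\operatorname{hocolim}_n\mathbf R\!\operatorname{Hom}_R(K(\mathbf x^n),X_{\mathbf p})$$
defines a triangulated functor $\mathcal D\to\mathcal D_{\mathbf p}$ which is the identity on $\mathcal D_{\mathbf p}$.

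The category $\mathcal D_{\mathbf p}$ is compactly generated by $K(\mathbf x)\otimes A_{\mathbf p}$. Its compact objects are the compact objects of $\mathcal D(A_{\mathbf p})$ that lie in it, and each is annihilated by a power of $\mathbf p$ (see [BIK], [N2]). A *compact object of* an aisle in $\mathcal D_{\mathbf p}$ means an object of that aisle which is compact in $\mathcal D_{\mathbf p}$.

The next two lemmas are standard. The doubling trick in the second goes back to [TT] and [N2].

**Lemma 1.1.** *Let $(\mathcal U_{\mathbf p},\mathcal V_{\mathbf p})$ be a compactly generated t-structure in $\mathcal D_{\mathbf p}$, and let $M$ be compact in $\mathcal D_{\mathbf p}$. Then $\tau M=\operatorname{hocolim}M_\alpha$, where each $M_\alpha$ is compact in $\mathcal D_{\mathbf p}$ and each transition morphism has its cocone in $\mathcal U_{\mathbf p}$.*

*Proof.* The class $\mathcal S$ of compact objects of $\mathcal U_{\mathbf p}$ is closed under finite colimits and extensions. So the morphisms $P_\alpha\to M$ with $P_\alpha\in\mathcal S$ form a filtered $\infty$-category. Let $M_\alpha$ be their cones and put $W=\operatorname{hocolim}M_\alpha$. The cocone of $M_\alpha\to M_\beta$ is the cone of $P_\alpha\to P_\beta$, and the cocone of $M\to W$ is $\operatorname{hocolim}P_\alpha$. Both lie in $\mathcal U_{\mathbf p}$.

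A morphism $P\to W$ with $P\in\mathcal S$ factors through some $M_\alpha$. The pullback $P_\beta=P\times_{M_\alpha}M$ is an extension of $P$ by $P_\alpha$, so it lies in $\mathcal S$, and $P\to M_\alpha\to M_\beta$ is zero. Hence $W\in\mathcal V_{\mathbf p}$ and $W=\tau M$. $\square$

**Lemma 1.2.** *Let $Y$ be compact in $\mathcal D_{\mathbf p}$. There is a compact $M\in\mathcal D$ such that $M_{\mathbf q}=0$ for $\mathbf q\notin V(\mathbf p)$ and $M_{\mathbf p}\cong\bigoplus_{j\in J}Y[j]$, where $J$ is a finite list of nonnegative integers containing $0$.*

*Proof.* By (1), the objects $C_{\mathbf p}$ with $C$ compact form a triangulated subcategory containing $A_{\mathbf p}$. So $C_{\mathbf p}\cong Y\oplus Y'$ for some compact $C$. Up to a unit of $R_{\mathbf p}$, the projector onto $Y'$ lifts to an endomorphism of $C$. Its cone $C'$ satisfies $C'_{\mathbf p}\cong Y\oplus Y[1]$. Take $M=K(\mathbf x)\otimes C'$, where $\mathbf x$ generates a power of $\mathbf p$ that annihilates $Y$. $\square$

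We shall use the following step of Noetherian induction twice.

**Lemma 1.3.** *Let $B,B'\subseteq\operatorname{Spec}(R)$ and let $\mathbf p$ be a minimal element of the closure $\overline B$. If $B'$ agrees with $B$ outside $V(\mathbf p)$ and misses a nonempty open subset of $V(\mathbf p)$, then $\overline{B'}\subsetneq\overline B$.*

*Proof.* The set $B'$ lies in the union of a proper closed subset of $V(\mathbf p)$ and the other irreducible components of $\overline B$. This closed subset of $\overline B$ does not contain $\mathbf p$. $\square$

## 2. Previous results

### 2.1. The telescope property

**Theorem 2.1** ([La, Theorem 4.6], [SS, Theorem 1.6]). *A non-degenerate smashing t-structure in $\mathcal D$ has a Grothendieck heart if, and only if, it is homotopically smashing. The heart of a compactly generated t-structure is a locally finitely presented Grothendieck category.*

**Theorem 2.2** ([AH]). *Hereditary rings have the telescope property.*

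### 2.2. Torsion pairs

Let $\Lambda$ be a module-finite $R$-algebra and let $\Lambda$-mod be its category of finitely generated modules. A *torsion class* in $\Lambda$-mod is a subcategory closed under quotients and extensions.

**Theorem 2.3** ([PS], [CB, §4.4]). *A torsion pair in $\Lambda$-Mod has a Grothendieck heart if, and only if, its torsionfree class is closed under direct limits. Intersecting the torsion class with $\Lambda$-mod gives a bijection between these pairs and the torsion classes in $\Lambda$-mod.*

For a $\Lambda$-module $X$, let $X(\mathbf p)$ be the ordinary tensor product $k(\mathbf p)\otimes_RX$. A family of torsion classes $\mathcal X_{\mathbf p}\subseteq\Lambda(\mathbf p)$-mod is *compatible* when, for all $\mathbf q\subseteq\mathbf p$, each module in $\mathcal X_{\mathbf q}$ is isomorphic to $X_{\mathbf q}$ for some $X\in\Lambda$-mod with $X(\mathbf p)\in\mathcal X_{\mathbf p}$.

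**Theorem 2.4** ([IK]). *If $\mathcal T$ is a torsion class in $\Lambda$-mod, then the classes $\mathcal T(\mathbf p)=\{X(\mathbf p):X\in\mathcal T\}$ form a compatible family of torsion classes. The assignment $\mathcal T\rightsquigarrow(\mathcal T(\mathbf p))_{\mathbf p}$ is an embedding of ordered sets.*

## 3. Localization

Let $(\mathcal U,\mathcal V)$ be a homotopically smashing t-structure in $\mathcal D$. Since $X_{\mathbf p}$ is a filtered colimit of copies of $X$, the truncations commute with localization. They therefore preserve $\mathcal D_{\mathbf p}$. We call the restricted t-structure $(\mathcal U\cap\mathcal D_{\mathbf p},\mathcal V\cap\mathcal D_{\mathbf p})$ the *component at $\mathbf p$*.

The following is a form of the local-to-global principle used in [HN] and [AS].

**Proposition 3.1.** *An object $X$ lies in $\mathcal V$ if, and only if, $\Gamma_{\mathbf p}X\in\mathcal V$ for all $\mathbf p$. Hence a homotopically smashing t-structure is determined by its components.*

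*Proof.* The formula defining $\Gamma_{\mathbf p}$ shows that it preserves $\mathcal V$. Conversely, suppose that all the $\Gamma_{\mathbf p}X$ lie in $\mathcal V$, and put $N=\sigma X$. The triangle $\tau X[-1]\to N\to X\to\tau X$ shows that all the $\Gamma_{\mathbf p}N$ lie in $\mathcal V$.

If $N\ne0$, choose $\mathbf p$ minimal with $N_{\mathbf p}\neq0$. Then $N_{\mathbf p}\in\mathcal D_{\mathbf p}$, so $N_{\mathbf p}=\Gamma_{\mathbf p}N\in\mathcal U\cap\mathcal V=0$. This is a contradiction. $\square$

**Lemma 3.2.** *Let $S\in\mathcal D$ be compact, let $X\in\mathcal D_{\mathbf p}$ and let $\mathbf x$ be a sequence in $\mathbf p$. If $\operatorname{Hom}(K(\mathbf x)\otimes S,X)=0$, then $\operatorname{Hom}(S,X)=0$.*

*Proof.* By (2), $\operatorname{Hom}(S,X)=\varinjlim\operatorname{Hom}(K(\mathbf x^n)\otimes S,X)$. Each term vanishes, because $K(\mathbf x^n)$ is an iterated extension of copies of $K(\mathbf x)$. $\square$

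**Corollary 3.3.** *The components of a compactly generated t-structure are compactly generated.*

*Proof.* Let $\mathbf x$ generate $\mathbf p$. By Lemma 3.2, the objects $K(\mathbf x)\otimes S_{\mathbf p}$, with $S\in\mathcal U$ compact, generate the component at $\mathbf p$. $\square$

## 4. Compactly generated t-structures

In this section we fix, for each prime $\mathbf p$, a compactly generated t-structure $(\mathcal U_{\mathbf p},\mathcal V_{\mathbf p})$ in $\mathcal D_{\mathbf p}$. For $X\in\mathcal D$ we consider the functor
$$F^{\mathbf p}_X=\operatorname{Hom}(X,?)_{|\mathcal V_{\mathbf p}}:\mathcal V_{\mathbf p}\longrightarrow R_{\mathbf p}\text{-Mod},$$
which depends only on $X_{\mathbf p}$. We say that $X$ is *good at $\mathbf p$* if $F_X^{\mathbf p}=0$.

Goodness at $\mathbf p$ is preserved by sums, extensions and nonnegative shifts, and therefore by $K(\mathbf x)\otimes?$. An object of $\mathcal D_{\mathbf p}$ is good at $\mathbf p$ exactly when it lies in $\mathcal U_{\mathbf p}$.

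**Definition 4.1.** We consider three conditions on the family. In each of them $S$ denotes a compact object of $\mathcal D$.

- **(S)** If $\mathbf q\subseteq\mathbf p$, each compact object of $\mathcal U_{\mathbf q}$ is a summand of $S_{\mathbf q}$ for some $S$ good at $\mathbf p$.
- **(S′)** If $\mathbf q\subseteq\mathbf p$ and $S_{\mathbf q}\in\mathcal U_{\mathbf q}$, then some $s\in R\setminus\mathbf q$ annihilates $F^{\mathbf p}_S$.
- **(O)** If $S$ is good at $\mathbf q$, then it is good at every prime of some nonempty open subset of $V(\mathbf q)$.

### 4.1. Some auxiliary results

Our aim is to make a compact object good at one prime $\mathbf p$ without spoiling it outside $V(\mathbf p)$. In this subsection $\mathbf p$ is fixed, we write $F_X=F_X^{\mathbf p}$, and $\tau$ refers to $(\mathcal U_{\mathbf p},\mathcal V_{\mathbf p})$.

**Lemma 4.2.** *Suppose that $x_1,\dots,x_r$ annihilate $F_X$, and put $K=K(\mathbf x^2)$. Then*
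$$F_{K\otimes X}\cong\bigoplus_{j=0}^r\big(F_{X[j]}\big)^{\binom rj},$$
*and the morphism $F_{K\otimes X}\to F_X$ induced by $R\to K$ is a split epimorphism.*

*Proof.* By induction it is enough to treat one element $x$. As $\mathcal V_{\mathbf p}[-1]\subseteq\mathcal V_{\mathbf p}$, this element also annihilates $F_{X[1]}$. So for $y=x$ and for $y=x^2$ we have an exact sequence
$$0\to F_{X[1]}\to F_{K(y)\otimes X}\to F_X\to0.$$
Consider the chain map $K(x^2)\to K(x)$ given by $x$ in degree $-1$ and by $1$ in degree $0$. It induces a morphism from the sequence for $x$ to the sequence for $x^2$, which is zero on $F_{X[1]}$ and the identity on $F_X$. Hence the sequence for $x^2$ splits. $\square$

The next result is the key step. It plays the role that the localization theorem of [TT] and [N2] plays for localizing subcategories.

**Proposition 4.3.** *Let $S\in\mathcal D$ be compact, and suppose that a power of $\mathbf p$ annihilates $F_S$. There is a compact $S'\in\mathcal D$ with the following properties:*

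1. *$S'$ is good at $\mathbf p$.*
2. *For $\mathbf q\notin V(\mathbf p)$, the object $S'_{\mathbf q}$ is a finite direct sum of nonnegative shifts of $S_{\mathbf q}$, one of which is $S_{\mathbf q}$.*

*Proof.* *Step 1: a good object which need not be compact.* Let $\mathbf x=(x_1,\dots,x_r)$ generate a power of $\mathbf p$ that annihilates $F_S$. Put
$$M=K(\mathbf x^2)\otimes S_{\mathbf p},\qquad Z=\bigoplus_{j=0}^rS[j]^{\binom rj}.$$
Then $M$ is compact in $\mathcal D_{\mathbf p}$, and Lemma 4.2 gives $F_{\tau M}\cong F_M\cong F_Z$. Since $\tau M\in\mathcal V_{\mathbf p}$, Yoneda's lemma shows that this isomorphism is induced by a morphism $h:Z_{\mathbf p}\to\tau M$.

Let $E$ be the cocone of $h$. We claim that $F_E=0$. For $Y\in\mathcal V_{\mathbf p}$ there is an exact sequence
$$\operatorname{Hom}(\tau M,Y)\xrightarrow{\sim}\operatorname{Hom}(Z_{\mathbf p},Y)\to\operatorname{Hom}(E,Y)\to\operatorname{Hom}(\tau M,Y[1])\to\operatorname{Hom}(Z_{\mathbf p},Y[1]),$$
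so we must show that the last map is injective.

Let $g:\tau M\to Y[1]$ satisfy $gh=0$, and let $v:Y'\to\tau M$ be its cocone. Then $h=vh'$ for some $h'$. The object $Y'$ is an extension of $\tau M$ by $Y$, so it lies in $\mathcal V_{\mathbf p}$, and therefore $h'=uh$ for some $u:\tau M\to Y'$. From $vuh=h$ we get $vu=1$. Hence $g=0$, which proves the claim.

*Step 2: passage to a finite stage.* Write $\tau M=\operatorname{hocolim}M_\alpha$ as in Lemma 1.1. The morphism $h$ factors through some stage $M_0$, and we restrict to the indices under $0$. Let $E_\alpha$ be the cocone of $h_\alpha:Z_{\mathbf p}\to M_0\to M_\alpha$. These objects are compact in $\mathcal D(A_{\mathbf p})$, and $E=\operatorname{hocolim}E_\alpha$.

The cone of $E_0\to E_\alpha$ is the cocone of $M_0\to M_\alpha$, so it lies in $\mathcal U_{\mathbf p}$. Hence
$$F_{E_\alpha}\to F_{E_0}\quad\text{is a monomorphism.}\tag{3}$$
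The exact sequence $F_Z\to F_{E_0}\to F_{M_0[-1]}$ shows that a power of $\mathbf p$ annihilates $F_{E_0}$. Let $\mathbf y$ generate that power and put $K=K(\mathbf y^2)$. By (3), the same sequence $\mathbf y$ annihilates every $F_{E_\alpha}$.

The object $K\otimes E$ lies in $\mathcal D_{\mathbf p}$ and is good at $\mathbf p$. Thus
$$\operatorname{hocolim}\tau(K\otimes E_\alpha)=\tau(K\otimes E)=0.$$
Since $K\otimes E_0$ is compact in $\mathcal D_{\mathbf p}$, there is an $\alpha$ for which $K\otimes E_0\to\tau(K\otimes E_\alpha)$ vanishes. For this $\alpha$, the top arrow of the commutative square
$$\begin{array}{ccc}F_{K\otimes E_\alpha}&\longrightarrow&F_{K\otimes E_0}\\ \downarrow&&\downarrow\\ F_{E_\alpha}&\longrightarrow&F_{E_0}\end{array}$$
is zero. The left arrow is an epimorphism by Lemma 4.2, and the bottom arrow is a monomorphism by (3). Therefore $F_{E_\alpha}=0$.

*Step 3: extension to $\operatorname{Spec}(R)$.* By Lemma 1.2 there is a compact $M'\in\mathcal D$, vanishing outside $V(\mathbf p)$, with $M'_{\mathbf p}\cong\bigoplus_{j\in J}M_\alpha[j]$. Put $Z'=\bigoplus_{j\in J}Z[j]$. By (1), the morphism $\bigoplus_jh_\alpha[j]$ lifts, up to a unit of $R_{\mathbf p}$, to a morphism $Z'\to M'$. Let $S'$ be its cocone. Then $S'_{\mathbf p}\cong\bigoplus_jE_\alpha[j]$ is good at $\mathbf p$, and $S'_{\mathbf q}\cong Z'_{\mathbf q}$ for $\mathbf q\notin V(\mathbf p)$. $\square$

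Condition (S′) provides the hypothesis of this proposition.

**Lemma 4.4.** *Assume (S′). If a compact object $S$ is good at every prime strictly contained in $\mathbf p$, then a power of $\mathbf p$ annihilates $F_S$.*

*Proof.* Let $\mathbf a$ be the annihilator of $F_S$ in $R$. It is contracted from $R_{\mathbf p}$, so its minimal primes are contained in $\mathbf p$. Suppose that one of them, $\mathbf q$, is different from $\mathbf p$.

Let $\mathbf x$ generate $\mathbf a$ and put $X=K(\mathbf x^2)\otimes S$. Then $X_{\mathbf q}$ lies in $\mathcal D_{\mathbf q}$ and is good at $\mathbf q$, so $X_{\mathbf q}\in\mathcal U_{\mathbf q}$. By (S′), some $s\notin\mathbf q$ annihilates $F_X$. By Lemma 4.2 it also annihilates $F_S$. This gives $s\in\mathbf a\subseteq\mathbf q$, a contradiction. $\square$

### 4.2. The main theorem

**Theorem 4.5.** *For a family $(\mathcal U_{\mathbf p},\mathcal V_{\mathbf p})_{\mathbf p}$ of compactly generated t-structures, the following are equivalent:*

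1. *It is the family of components of a compactly generated t-structure in $\mathcal D$.*
2. *It is the family of components of a homotopically smashing t-structure in $\mathcal D$.*
3. *It satisfies (S) and (O).*
4. *It satisfies (S′) and (O).*

*Proof.* 1) $\Longrightarrow$ 2) is clear.

2) $\Longrightarrow$ 4) Let $(\mathcal U,\mathcal V)$ be the given t-structure, and let $S$ be compact with $S_{\mathbf q}\in\mathcal U_{\mathbf q}$. Then $(\tau S)_{\mathbf q}=0$. By (1), some $s\notin\mathbf q$ annihilates the morphism $S\to\tau S$, and hence
$$s\cdot\operatorname{Hom}(S,\mathcal V)=0.\tag{4}$$
This proves (S′).

Now let $S$ be compact and good at $\mathbf q$, and let $\mathbf x$ generate $\mathbf q$. Since $K(\mathbf x)\otimes S_{\mathbf q}\in\mathcal U_{\mathbf q}$, we may apply (4) to $K(\mathbf x)\otimes S$. That object is then good at every prime $\mathbf p$ not containing $s$. By Lemma 3.2, $S$ is good at every such $\mathbf p\in V(\mathbf q)$. This proves (O).

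3) $\Longrightarrow$ 4) Let $S_{\mathbf q}\in\mathcal U_{\mathbf q}$. By (S), it is a summand of $S'_{\mathbf q}$ for a compact $S'$ good at $\mathbf p$. By (1), there is an $s\notin\mathbf q$ such that $s\cdot1_S$ factors through $S'$. So $s$ annihilates $F_S^{\mathbf p}$.

4) $\Longrightarrow$ 1), 3) Let $\mathcal S$ be the class of compact objects of $\mathcal D$ that are good at all primes.

*Claim: each compact object $Y$ of $\mathcal U_{\mathbf q}$ is a summand of $S_{\mathbf q}$ for some $S\in\mathcal S$.*

For a compact $S$, let $B(S)$ be the set of primes at which $S$ is not good. Consider the compact objects $S$ such that $Y$ is a summand of $S_{\mathbf q}$ and $\mathbf q\notin\overline{B(S)}$. Lemma 1.2 provides one. Indeed, the object given there is good outside $V(\mathbf q)$ and at $\mathbf q$, and hence, by (O), on a nonempty open subset of $V(\mathbf q)$.

Choose such an $S$ with $\overline{B(S)}$ minimal. Suppose that this set is not empty, and let $\mathbf p$ be a minimal element of it. Then $\mathbf q\notin V(\mathbf p)$, and $S$ is good at all primes strictly contained in $\mathbf p$. By Lemma 4.4, Proposition 4.3 applies and gives a compact object $S'$.

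The object $Y$ is a summand of $S'_{\mathbf q}$, and $B(S')$ agrees with $B(S)$ outside $V(\mathbf p)$. As $S'$ is good at $\mathbf p$, condition (O) shows that $B(S')$ misses a nonempty open subset of $V(\mathbf p)$. Lemma 1.3 now gives $\overline{B(S')}\subsetneq\overline{B(S)}$, against the choice of $S$. This proves the claim, and with it (S).

Finally, consider the t-structure generated by $\mathcal S$, whose co-aisle is $\mathcal S^\perp$. The definition of $\mathcal S$ gives $\mathcal V_{\mathbf p}\subseteq\mathcal S^\perp\cap\mathcal D_{\mathbf p}$. By the claim, an object of $\mathcal S^\perp\cap\mathcal D_{\mathbf p}$ is right orthogonal to all compact objects of $\mathcal U_{\mathbf p}$, so it lies in $\mathcal V_{\mathbf p}$. Hence the components are the given ones. $\square$

**Corollary 4.6.**

1. *Taking components gives a bijection between the compactly generated t-structures in $\mathcal D(A)$ and the families of compactly generated t-structures satisfying (S) and (O).*
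2. *A homotopically smashing t-structure in $\mathcal D(A)$ is compactly generated if, and only if, all its components are.*

*Proof.* Combine Theorem 4.5 with Proposition 3.1 and Corollary 3.3. $\square$

**Example 4.7.** Condition (O) does not follow from (S), even when $A$ is a free module of finite rank over a Dedekind domain.

Let $P=\mathbb P^1\times\mathbb P^1$ over $\mathbb C$. Choose a smooth curve $C\subset P$ of bidegree $(2,2)$ such that $L=\mathcal O(1,-1)_{|C}$ has infinite order, and put $\operatorname{Spec}(R)=\operatorname{Pic}^0(C)\setminus\{0\}$. A tilting bundle on $P$ identifies $\mathcal D(\operatorname{Qcoh}P_R)$ with $\mathcal D(A)$, for an $R$-algebra $A$ free of finite rank.

Let $S$ be the Poincaré bundle on $C_R$, viewed as a perfect complex on $P_R$, and let $G_n=\mathcal O(n-2,-n-2)$ for $n\geq1$. At the point given by a line bundle $N$, the fibre of $\mathbf R\!\operatorname{Hom}(S,G_n)$ is $\mathbf R\Gamma(C,N^{-1}\otimes L^n)[-1]$. So this complex is supported exactly at the point $\mathbf p_n=[L^n]$.

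Define a family as follows:

- $\mathcal U_{(0)}$ is the localizing subcategory generated by $S_{(0)}$.
- $\mathcal V_{\mathbf p_n}$ consists of the objects $G_n\otimes T$, with $T$ a $\mathbf p_n$-torsion complex of $R$-modules. This is the co-aisle of a compactly generated t-structure, because $G_n$ is exceptional.
- $\mathcal V_{\mathbf p}=0$ at the remaining primes.

The cocone of $S\to\mathbf R\!\operatorname{Hom}(S,G_n)^\vee\otimes G_n$ has the same localization at $(0)$ as $S$. Every object in the thick subcategory it generates is good at $\mathbf p_n$, so (S) holds. But $S$ is good at $(0)$ and at none of the infinitely many $\mathbf p_n$, so (O) fails.

## 5. Residue fields

### 5.1. The fibres of a t-structure

Fix $\mathbf p$, and put $k=k(\mathbf p)$ and $A(\mathbf p)=k\otimes A$. Restriction of scalars gives a functor $i_*:\mathcal D(A(\mathbf p))\to\mathcal D_{\mathbf p}$, with left adjoint $k\otimes?$. In this subsection $(\mathcal U_{\mathbf p},\mathcal V_{\mathbf p})$ is a homotopically smashing t-structure in $\mathcal D_{\mathbf p}$.

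**Lemma 5.1.** *The class $i_*^{-1}(\mathcal V_{\mathbf p})$ is the co-aisle of a homotopically smashing t-structure in $\mathcal D(A(\mathbf p))$. Its aisle $\mathcal U(\mathbf p)$ satisfies $i_*\mathcal U(\mathbf p)\subseteq\mathcal U_{\mathbf p}$ and*
$$\mathcal V_{\mathbf p}=\{X\in\mathcal D_{\mathbf p}:\operatorname{Hom}(i_*\mathcal U(\mathbf p),X)=0\}.$$

We call this t-structure the *fibre at $\mathbf p$*.

*Proof.* Every object of $\mathcal D_{\mathbf p}$ is a filtered colimit of compact objects $C$, and $\sigma$ preserves such colimits. So the objects $\sigma C$ generate $\mathcal U_{\mathbf p}$. By adjunction, the objects $k\otimes\sigma C$ generate a t-structure with co-aisle $i_*^{-1}(\mathcal V_{\mathbf p})$. Since $i_*$ preserves colimits and $i_*(k\otimes\sigma C)\in\mathcal U_{\mathbf p}$, this t-structure is homotopically smashing and $i_*\mathcal U(\mathbf p)\subseteq\mathcal U_{\mathbf p}$.

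Suppose that $\operatorname{Hom}(i_*\mathcal U(\mathbf p),X)=0$. Let $U\in\mathcal U_{\mathbf p}$ and let $\mathbf x$ generate $\mathbf p$. We have $k\otimes U\in\mathcal U(\mathbf p)$, and $K(\mathbf x^n)_{\mathbf p}$ is an iterated extension of objects $k[j]$ with $j\ge0$. Hence $\operatorname{Hom}(K(\mathbf x^n)\otimes U,X)=0$. So $\mathbf R\!\operatorname{Hom}_R(K(\mathbf x^n),X)\in\mathcal V_{\mathbf p}$ for all $n$, and $X\in\mathcal V_{\mathbf p}$ by (2). $\square$

We say that $A$ is *defined over $\mathbb Z$* if $A=R\otimes_{\mathbb Z}A_0$ for a dg ring $A_0$ which is K-flat over $\mathbb Z$.

**Proposition 5.2.** *Suppose that $R_{\mathbf p}$ is regular or that $A$ is defined over $\mathbb Z$. If the fibre at $\mathbf p$ is compactly generated, then so is $(\mathcal U_{\mathbf p},\mathcal V_{\mathbf p})$.*

*Proof.* Let $X\in\mathcal D_{\mathbf p}$ be right orthogonal to the compact objects of $\mathcal U_{\mathbf p}$. By Lemma 5.1, it suffices to show that $\operatorname{Hom}(i_*Y,X)=0$ for every compact $Y\in\mathcal U(\mathbf p)$. If $R_{\mathbf p}$ is regular, then $i_*Y$ is compact in $\mathcal D_{\mathbf p}$ and we are done.

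Suppose that $A=R\otimes_{\mathbb Z}A_0$. Let $\widehat R$ be the completion of $R_{\mathbf p}$. Cohen's structure theorem gives a local homomorphism $W\to\widehat R$ inducing an isomorphism of residue fields, where $W$ is a field or a discrete valuation ring. Consider the colimit-preserving triangulated functor
$$\Phi=?\otimes_W^{\mathbf L}Y:\mathcal D(\widehat R)\longrightarrow\mathcal D,$$
where $R$ acts on the first factor and $A_0$ on the second. Let $\mathbf x$ generate $\mathbf p$ and put $\widehat K=K(\mathbf x)\otimes\widehat R$.

Since $k$ is perfect over $W$, the object $Y$ is compact over $W\otimes_{\mathbb Z}A_0$. So $\Phi(\widehat K)$ lies in the thick subcategory generated by $\widehat K\otimes A\cong K(\mathbf x)\otimes A_{\mathbf p}$. That is, it is compact in $\mathcal D_{\mathbf p}$.

If $W$ is a field, then $\Phi(k)=i_*Y$. Otherwise the triangle of bimodules $k[1]\to k\otimes_W^{\mathbf L}k\to k\to k[2]$ gives a triangle
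$$i_*Y[1]\to\Phi(k)\to i_*Y\xrightarrow{\ \delta\ }i_*Y[2].$$
Here $\delta$ vanishes on cohomology, since $k\otimes^{\mathbf L}_WY\to Y$ splits over $W$. In both cases $\Phi(k)\in\mathcal U_{\mathbf p}$. As $\widehat K$ is an iterated extension of nonnegative shifts of $k$, we get $\Phi(\widehat K)\in\mathcal U_{\mathbf p}$.

It follows that $\operatorname{Hom}(\Phi(N),X)=0$ for every $N$ in the aisle generated by $\widehat K$. That aisle contains $k\otimes_{\widehat R}\widehat K$, and hence its summand $k$. This finishes the proof when $W$ is a field. In the other case it shows that the maps
$$\operatorname{Hom}(i_*Y[2n+2],X)\to\operatorname{Hom}(i_*Y[2n],X)\qquad(n\geq0)$$
are surjective. So each morphism $i_*Y\to X$ factors through the Milnor colimit of $i_*Y\to i_*Y[2]\to i_*Y[4]\to\cdots$. This colimit is zero, because $\delta$ vanishes on cohomology. $\square$

**Theorem 5.3.** *Suppose that $R$ is regular or that $A$ is defined over $\mathbb Z$.*

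1. *If every $A(\mathbf p)$ has the telescope property, then so does $A$.*
2. *If every smashing subcategory of every $\mathcal D(A(\mathbf p))$ is generated by compact objects, then the same is true in $\mathcal D(A)$.*

*Proof.* 1) The fibres of a homotopically smashing t-structure in $\mathcal D$ are compactly generated by hypothesis. So are its components, by Proposition 5.2, and Corollary 4.6 applies.

2) Smashing subcategories are the aisles of those homotopically smashing t-structures whose co-aisle is closed under all shifts. This property passes to the fibres, so the same argument works. $\square$

### 5.2. Some examples

For $A=R$ the fibres are fields, and Theorem 5.3 gives back the theorem of [HN]. The following rings are noncommutative, and in general they are not module-finite over $R$.

**Corollary 5.4.** *Let $R$ be any commutative Noetherian ring and let $A$ be one of the following:*

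1. *the path algebra $RQ$ of a finite quiver, with oriented cycles allowed;*
2. *the group ring of a free group;*
3. *the Weyl algebra $R\langle x,y\rangle/(yx-xy-1)$;*
4. *the group ring of the integral Heisenberg group $H$.*

*Then $A$ has the telescope property. In particular, every non-degenerate smashing t-structure in $\mathcal D(A)$ with Grothendieck heart is compactly generated, and its heart is locally finitely presented.*

*Proof.* These algebras are defined over $\mathbb Z$, so by Theorem 5.3 we may assume that $R=k$ is a field. In cases 1 and 2 the algebra is then hereditary, and Theorem 2.2 applies.

An Azumaya algebra over a regular ring has simple Artinian fibres, so it has the telescope property by Theorems 2.2 and 5.3. The Weyl algebra over $k$ is hereditary in characteristic zero, and is Azumaya over a polynomial ring in positive characteristic. This settles case 3.

The algebra $kH$ is free over its central regular subring $k[z^{\pm1}]$, and its fibres are quantum tori in two variables. Such a torus is hereditary if its parameter is not a root of unity, and is Azumaya over a Laurent polynomial ring otherwise (see [MR] for these standard facts). So Theorem 5.3 settles case 4.

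The last assertion follows from Theorem 2.1. $\square$

## 6. The t-structure of Happel–Reiten–Smalø

In this section $\Lambda$ is a module-finite $R$-algebra, tensor products are not derived, and $(\mathcal X_{\mathbf p})_{\mathbf p}$ is a compatible family. We call $X\in\Lambda$-mod *good at $\mathbf p$* if $X(\mathbf p)\in\mathcal X_{\mathbf p}$. Since $k(\mathbf p)\otimes_R?$ is right exact, the modules good at $\mathbf p$ form a torsion class.

We first show that, in contrast with Example 4.7, openness now follows from the condition on pairs of primes. The use of a Quot scheme is borrowed from the classical proof that semistability of sheaves is an open condition (see [HL, §2.3]).

**Proposition 6.1.** *If $X$ is good at $\mathbf q$, then it is good at every prime of some nonempty open subset of $V(\mathbf q)$.*

*Proof.* We may replace $X$ by $X/\mathbf qX$. Choose $s\notin\mathbf q$ such that $X_s$ is free over the domain $R'=(R/\mathbf q)_s$.

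Let $\mathbf Q$ be the scheme over $R'$ that parametrizes the locally free quotients of $X_s$ whose kernel is stable under $\Lambda$. It is closed in a finite union of Grassmannians, so it has finitely many irreducible components. The images of the components that do not dominate $\operatorname{Spec}(R')$ lie in a proper closed subset. Let $O$ be its complement. We prove that $X$ is good at each $\mathbf p\in O$.

Suppose that it is not. Then $X(\mathbf p)$ has a quotient $N\neq0$ with $\operatorname{Hom}(\mathcal X_{\mathbf p},N)=0$. This quotient is a $k(\mathbf p)$-rational point $w$ of $\mathbf Q$ over $\mathbf p$. Take an irreducible component through $w$, with its reduced structure, and let $(C,\mathbf m)$ be its local ring at $w$. Then $C$ is a Noetherian local domain with residue field $k(\mathbf p)$. The map $R'\to C$ is injective, because $\mathbf p\in O$.

The universal quotient gives a $C\otimes_R\Lambda$-module $\widetilde N$, free of finite rank over $C$, with $\widetilde N/\mathbf m\widetilde N=N$. It comes with a $\Lambda$-linear map $\pi:X\to\widetilde N$ whose image generates it over $C$. Each $\Lambda$-module
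$$\mathbf m^n\widetilde N/\mathbf m^{n+1}\widetilde N\cong(\mathbf m^n/\mathbf m^{n+1})\otimes_{k(\mathbf p)}N$$
is a direct sum of copies of $N$.

If $X'$ is good at $\mathbf p$, then $\operatorname{Hom}_\Lambda(X',N)=\operatorname{Hom}_\Lambda(X'(\mathbf p),N)=0$. By Krull's intersection theorem, it follows that $\operatorname{Hom}_\Lambda(X',\widetilde N)=0$.

By compatibility, there is such an $X'$ with $X'_{\mathbf q}\cong X(\mathbf q)=X_{\mathbf q}$. Hence there is a morphism $X'\to X$ whose cokernel is annihilated by some $t\notin\mathbf q$. As $\pi$ vanishes on its image, $t\pi=0$. But $t$ acts injectively on $\widetilde N$, so $\pi=0$ and $N=0$. This is a contradiction. $\square$

We can now prove the second main result. Passing to a submodule takes the place of Proposition 4.3, in the spirit of Langton's elementary modifications [Lan].

**Theorem 6.2.** *Let $R$ be a commutative Noetherian ring and let $\Lambda$ be a module-finite $R$-algebra. The assignments of Theorems 2.3 and 2.4 give bijections between:*

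1. *the torsion pairs in $\Lambda$-Mod whose heart is a Grothendieck category;*
2. *the torsion classes in $\Lambda$-mod;*
3. *the compatible families of torsion classes $\mathcal X_{\mathbf p}\subseteq\Lambda(\mathbf p)$-mod.*

*In the terminology of [IK], every Noetherian algebra is compatible.*

*Proof.* By the quoted theorems, it remains to realize a given compatible family. Let $\mathcal T$ be the torsion class of modules that are good at all primes. Then $\mathcal T(\mathbf q)\subseteq\mathcal X_{\mathbf q}$, and we prove the reverse inclusion.

Let $Y\in\mathcal X_{\mathbf q}$. Consider the modules $X\in\Lambda$-mod with $\mathbf qX=0$ and $X(\mathbf q)\cong Y$, and let $B(X)$ be the set of primes at which $X$ is not good. By Proposition 6.1, $\mathbf q\notin\overline{B(X)}$. Choose $X$ with $\overline{B(X)}$ minimal. Suppose that this set is not empty, and let $\mathbf p$ be a minimal element of it. Note that $\mathbf q\notin V(\mathbf p)$.

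Let $X_1$ be the largest submodule of $X$ that is good at $\mathbf p$, and put $F=X/X_1$. Then
$$\operatorname{Hom}_\Lambda(X',F)=0\quad\text{for every }X'\text{ good at }\mathbf p.\tag{5}$$

We claim that $\operatorname{Supp}(F)\subseteq V(\mathbf p)$. Let $\mathbf r$ be minimal in $\operatorname{Supp}(F)$. The submodule $(0:_F\mathbf r)$ is nonzero. If $\mathbf r\not\subseteq\mathbf p$, it would vanish at $\mathbf p$ and so be good there, against (5). Hence $\mathbf r\subseteq\mathbf p$.

Suppose that $\mathbf r\neq\mathbf p$. Then $X$ is good at $\mathbf r$, and so is $F$. The last nonzero module in the chain $F_{\mathbf r}\supseteq\mathbf rF_{\mathbf r}\supseteq\mathbf r^2F_{\mathbf r}\supseteq\cdots$ is a quotient of a finite direct sum of copies of $F(\mathbf r)$. It therefore lies in $\mathcal X_{\mathbf r}$. By compatibility it is isomorphic to $X'_{\mathbf r}$ for some $X'$ good at $\mathbf p$. Then $\operatorname{Hom}_\Lambda(X',F)_{\mathbf r}\neq0$, again contradicting (5). So $\mathbf r=\mathbf p$, and the claim follows.

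Thus $X_1$ and $X$ have the same localizations outside $V(\mathbf p)$. In particular $X_1(\mathbf q)\cong Y$. By Proposition 6.1, $B(X_1)$ misses a nonempty open subset of $V(\mathbf p)$. Lemma 1.3 gives $\overline{B(X_1)}\subsetneq\overline{B(X)}$, against the choice of $X$. Therefore $B(X)=\emptyset$, so $X\in\mathcal T$ and $Y\in\mathcal T(\mathbf q)$. $\square$

## 7. Open questions

The results above leave the following points unsettled.

1. Theorem 4.5 holds for every $A$, but we have passed from components to residue fields only under the hypotheses of Proposition 5.2. For which other algebras over a singular base is this possible?

2. Which of the families in Theorems 4.5 and 6.2 give a heart that is a module category?

3. In Theorem 6.2, is it enough to require compatibility for the pairs $\mathbf q\subsetneq\mathbf p$ with no prime strictly between them?
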